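\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\mon}{mon}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Dd}{\mathcal D}
\newcommand{\B}{B_{\ell_r}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Monomial convergence on the unit ball of $\ell_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<r<2$ we determine the set of monomial convergence of $H_\infty(\B)$: a point of the ball belongs to it if and only if a certain series, formed from its decreasing rearrangement, converges. For every $1<r<\infty$ we give an explicit gauge $\rho$ such that this set lies between $\{\rho<1\}$ and $\{\rho\le1\}$, and such that the set of monomial convergence of the functions of bounded type on the ball of radius $a$ is exactly $\{\rho<a\}$. As applications, we show that changing a single coordinate can destroy monomial convergence, and we find the exact asymptotic constant of the Bohr radius of the ball of $\ell_r^n$.
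\end{abstract}

\maketitle

\section{Introduction and main results}

In finitely many variables, the Taylor series of a holomorphic function on a complete Reinhardt domain converges absolutely on the whole domain. Toeplitz \cite{To} found that this breaks down on $c_0$, while by the work of Ryan \cite{Ry} and Lempert \cite{Le} it remains true on $\ell_1$. To measure what happens in between, Defant, Maestre and Prengel \cite{DMP} attached to a family $\mathcal F$ of holomorphic functions, with Taylor coefficients $c_\alpha(f)$, its \emph{set of monomial convergence}
\[
\mon\mathcal F=\Big\{z\in\CC^{\mathbb N}:\ \sum_\alpha|c_\alpha(f)z^\alpha|<\infty\text{ for every }f\in\mathcal F\Big\}.
\]
We study two families: the space $H_\infty(\B)$ of bounded holomorphic functions on the open unit ball of $\ell_r$, and, for $0<a\le\infty$, the space $H_b(a\B)$ of holomorphic functions on $a\B$ that are bounded on each smaller concentric ball. For $a=\infty$ the latter is $H_b(\ell_r)$.

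Throughout, $1<r<\infty$, $r'$ is the conjugate exponent, $z^*$ is the decreasing rearrangement of $|z|$, and
\[
\gamma=\min\Big\{\frac1{r'},\frac12\Big\},\qquad \frac1s=\frac1r+\gamma,\qquad
L(z)=\limsup_{n\to\infty}\frac{\big(\sum_{k\le n}(z_k^*)^s\big)^{1/s}}{(\log n)^{\gamma}}.
\]
Thus $s=1$ when $r\le2$. In that range Galicer, Mansilla, Muro and Sevilla-Peris \cite[Theorems 4.1 and 5.1]{GMMS}, continuing \cite{DMP,BDS}, proved that $\mon H_b(\ell_r)=\{L<\infty\}$ and that, for some constant $A_r$,
\begin{equation}\label{known}
\{z:\|z\|_r^r+A_rL(z)^r<1\}\subset\mon H_\infty(\B)\subset\{z\in\B:L(z)\le1\}.
\end{equation}
For the polydisc (where $\gamma=1/2$ and $s=2$), Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite{BDFMS} had shown that $L<1$ is sufficient and $L\le1$ is necessary. Recently Wang \cite{Wa} determined the sets of monomial convergence of the $m$-homogeneous polynomials on $\ell_r$, and of the space of all holomorphic functions on a Reinhardt domain of $\ell_r$. As far as we know, the gap in \eqref{known} has remained open.

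Our first result shows that the left-hand side of \eqref{known} has the correct shape, identifies the constant, and removes the restriction $r\le 2$. Put
\begin{equation}\label{kappa}
\kappa=\kappa_r=\inf_{t>0}\frac{\sqrt{e^{2t^r/r}-1}}{t}\quad(1<r\le2),\qquad \kappa_r=1\quad(r\ge2).
\end{equation}
One has $\kappa_r>1$ for $r<2$; for instance $\kappa_{3/2}\approx1.54$. Let
\[
\rho(z)=\big(\|z\|_r^r+\kappa^rL(z)^r\big)^{1/r},
\]
with $\rho(z)=\infty$ if $z\notin\ell_r$. In Theorem~\ref{thmA} we prove, for all $1<r<\infty$ and $0<a\le\infty$, that
\[
\mon H_b(a\B)=\{\rho<a\}\qquad\text{and}\qquad\{\rho<1\}\subset\mon H_\infty(\B)\subset\{\rho\le1\}.
\]
The case $a=\infty$, $r\le2$ is the main theorem of \cite{GMMS}. Functions of bounded type are also considered in \cite{Wa}, and we claim no priority for $a=\infty$.

These inclusions do not decide the sequences with $\rho(z)=1$. Our second and main result decides all of them when $1<r<2$. It involves the function of one variable
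\[
\phi(y)=\sup\Big\{\sum_{l\ge0} a_ly^l:\ a_l\ge0,\ \sum_{l\ge0} a_l^2t^{2l}\le e^{2t^r/r}\text{ for all }t\ge0\Big\},
\]
which is $1+\kappa y+O(y^2)$ at zero and $\exp(y^r/r+O(\log y))$ at infinity. Theorem~\ref{thmB} states that $z\in\mon H_\infty(\B)$ \emph{if and only if}
\[
\|z\|_r<1\qquad\text{and}\qquad
\sum_{j=1}^\infty\sum_{n=1}^\infty\frac{e^{-j^2/r}}{n^{1+1/r'}}\prod_{k=1}^n\phi\big(j^{2/r}z_k^*\big)<\infty .
\]
The proof uses $r<2$ in an essential way. For $r\ge2$ we leave the case $\rho(z)=1$ open.

The idea behind both theorems is to replace the ball by the weight $\exp(\|x\|_r^r/r)$. This weight is a product over the coordinates, so the relevant extremal problem splits, with no loss, into problems in one variable (Section~\ref{tools}).

Section~\ref{cons} contains three consequences. First, for $r<2$ the set $\{\rho=1\}$ contains a second threshold, at the scale $\log\log n$. Second, $\mon H_\infty(\B)$ is not stable under changing finitely many coordinates inside the ball, which answers a question recorded in \cite[Section 5]{GMMS}. Third, the Bohr radius satisfies
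\[
K(B_{\ell_r^n})=\frac{1+o(1)}{\kappa_r}\Big(\frac{\log n}{n}\Big)^{\gamma}.
\]
Its order of growth is due to Defant and Frerick \cite{DF}, and the constant for the polydisc to Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS}; see \cite{DGM26} for a recent account.

\section{Preliminaries}

Polynomials always depend on finitely many variables, and $\|f\|_\infty$ is the supremum on $\B$. We write $\Dd=\{1,2,4,8,\dots\}$. The letters $C,c$ denote positive constants. They may depend on $r$ and on fixed data such as $\eps$ or the sequence $z$, but never on a degree, a number of variables, or the scaling parameters $R$ and $j$ used below. The \emph{majorant} and the \emph{square function} of a polynomial $f$ in $n$ variables are
\[
\Mm f(x)=\sum_\alpha|c_\alpha(f)|x^\alpha,\qquad
\Ss f(x)=\Big(\sum_\alpha|c_\alpha(f)x^\alpha|^2\Big)^{1/2}=\Big(\int_{\TT^n}|f(\zeta x)|^2\,d\zeta\Big)^{1/2},
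\]
where products of vectors are taken coordinatewise.

A sequence $z$ belongs to $\mon H_\infty(\B)$ if and only if
\begin{equation}\label{cg}
\Mm f(|z|)\le C\|f\|_\infty\quad\text{for all polynomials }f.
\end{equation}
Necessity is the closed graph theorem (see \cite[Lemma 4.1]{DMP}). Sufficiency follows by restricting to $\CC^n$ and taking Fej\'er means of the homogeneous expansion. Linear forms show that \eqref{cg} implies $\|z\|_r\le1$. Equality is impossible: compose the functional norming $|z|$ with a bounded function on the disc whose coefficients are not summable. Since \eqref{cg} is unaffected by permuting coordinates or deleting zeros, we may always assume $z=z^*\in\B$. We then write
\[
\sigma_n=\Big(\sum_{k\le n}z_k^s\Big)^{1/s}.
\]
The closed graph theorem in the Fr\'echet space $H_b(a\B)$, together with \eqref{cg}, gives
\begin{equation}\label{union}
\mon H_b(a\B)=\bigcup_{0<b<a}b\cdot\mon H_\infty(\B).
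\end{equation}
We use Young's inequality in the form
\begin{equation}\label{young}
(uv)^s/s\le u^r/r+\gamma v^{1/\gamma}\qquad(u,v\ge0).
\end{equation}

We need three standard Gaussian facts \cite[Chapters 1, 3 and 4]{LT}. Here $(g_i)$ are independent standard real Gaussian variables.
\begin{itemize}
\item[(G1)] (Sudakov--Fernique) If two centred real Gaussian processes satisfy $\EE|X_t-X_u|^2\le\EE|Y_t-Y_u|^2$ for all $t,u$, then $\EE\sup X_t\le\EE\sup Y_t$.
\item[(G2)] (Concentration) If $Z_1,\dots,Z_M$ are $\Lambda$-Lipschitz functions of $(g_i)$ for the Euclidean norm, then $\EE\max_k(Z_k-\EE Z_k)_+\le C\Lambda\sqrt{\log 2M}$.
\item[(G3)] For finitely many vectors $v_i$ in a normed space there are signs with $\|\sum\pm v_i\|\le2\,\EE\|\sum g_iv_i\|$.
\end{itemize}
Two further inequalities are used only for $r>2$. The Bohnenblust--Hille inequality \cite{BH} bounds the $\ell_{2p/(p+1)}$-norm of the coefficients of a $p$-homogeneous polynomial by $C_p$ times its supremum on $\TT^n$. The inequality of Weissler and Bayart \cite{We,Ba02} states that
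\begin{equation}\label{hyper}
\|Q\|_{L_2(\TT^n)}\le(2/q)^{m/2}\|Q\|_{L_q(\TT^n)}\qquad(Q\text{ $m$-homogeneous},\ 1\le q\le2).
\end{equation}

\section{An extremal problem with a product weight}\label{tools}

Let $w(t)=e^{t^r/r}$ and $W(x)=w(\|x\|_r)=\prod_kw(|x_k|)$. For $J\subset[0,\infty)$ and $y\ge0$ put
\[
\phi_J(y)=\sup\{\Mm p(y):\ p\text{ a polynomial in one variable},\ \Ss p\le w\text{ on }J\}.
\]
Then $\phi=\phi_{[0,\infty)}$ is nondecreasing and $1\le\phi\le\phi_J$. For a nonnegative sequence $y$ we write
\[
\Pi_n(y)=\prod_{k\le n}\phi(y_k).
\]

\begin{lemma}\label{tensor}
If $f$ is a polynomial in $n$ variables and $\Ss f\le W$ on $J_1\times\dots\times J_n$, then $\Mm f(y)\le\prod_k\phi_{J_k}(y_k)$ for $y\ge0$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is the definition. We may assume that $f$ has nonnegative coefficients and that $A=\prod_{k<n}\phi_{J_k}(y_k)$ is finite. Write $f=\sum_lf_l(x')x_n^l$. Take $t\in J_n$ and $\lambda_l\ge0$ with $\sum\lambda_l^2=1$. Cauchy--Schwarz, applied to each coefficient of $Q=\sum_l\lambda_lt^lf_l$, gives $\Ss Q(x')\le\Ss f(x',t)\le w(t)W(x')$ on $J_1\times\dots\times J_{n-1}$. Hence $Q(y')\le Aw(t)$. The supremum over $(\lambda_l)$ shows that $p=f(y',\cdot)$ satisfies $\Ss p\le Aw$ on $J_n$. Thus $f(y)\le A\phi_{J_n}(y_n)$.
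\end{proof}

For $r<2$ the quotient in \eqref{kappa} tends to infinity at both ends, so its infimum is attained at some $t_0>0$.

\begin{lemma}\label{phi}
\begin{itemize}
\item[(a)] $e^{-1}w(y)\le\phi(y)\le C(1+y)^{r/2}w(y)$, and the lower bound is witnessed by a monomial.
\item[(b)] If $r<2$, then $\phi(y)\ge1+\kappa y$ for all $y$, and $\phi_{\{0,t_0\}}(y)\le1+\kappa y+Cy^2$ for small $y$.
\item[(c)] $\limsup_{y\to0}y^{-s}\log\phi(y)\le\kappa^s/s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For integers $m\ge0$ we have
\begin{equation}\label{mono}
(e/m)^{m/r}t^m\le w(t),
\end{equation}
the left-hand side being $1$ if $m=0$. The choice $m=\lfloor y^r\rfloor$ gives the lower bound. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\phi(y)\le w(t)(1-y^2/t^2)^{-1/2}\qquad(t>y).
\end{equation}
If $t^r=y^r+1$, then $1-y^2/t^2\ge t^{-r}/r$, and the upper bound follows.

(b) The polynomial $1+\kappa t$ is admissible by \eqref{kappa}. Conversely, let $a_l\ge0$, $a_0\le1$ and $\sum a_l^2t_0^{2l}\le w(t_0)^2=1+\kappa^2t_0^2$. The inequality $a_0+a_1y\le1+\kappa y$ holds at $y=0$ and, by Cauchy--Schwarz, at $y=\kappa t_0^2$. So it holds in between. As $a_l\le w(t_0)t_0^{-l}$, the other terms add up to at most $Cy^2$ for $y\le t_0/2$.

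(c) For $r<2$ use (b). For $r\ge2$ and $y<1$, \eqref{cs} with $t=y^{s/r}$ gives $\log\phi(y)\le y^s/r-\frac12\log(1-y^s)$.
\end{proof}

By (a) and (c), for each $\eps>0$ there are $\eta,C>0$ with
\begin{equation}\label{phieps}
\log\phi(y)\le(1+\eps)\big(y^r/r+(\kappa y)^s/s\big)+C\,\mathbf 1_{\{y>\eta\}}.
\end{equation}
If $z=z^*\in\ell_r$, dominated convergence shows that $\#\{k:Rz_k>\eta\}=o(R^r)$ as $R\to\infty$. Therefore, uniformly in $n$,
\begin{equation}\label{Pi}
\log\Pi_n(Rz)\le(1+\eps)\big(R^r\|z\|_r^r/r+(\kappa R\sigma_n)^s/s\big)+o(R^r).
\end{equation}

Estimates in the opposite direction will come from random polynomials, as in \cite{Bo,Ba12,GMMS}; the use of Gaussian comparison for this purpose goes back to \cite{DGM03}. For $r\le2$ let
\[
V(x)=\prod_k(1+\kappa^2|x_k|^2)^{1/2},
\]
so that $1\le V\le W$ by \eqref{kappa}. We write $x^A=\prod_{k\in A}x_k$.

\begin{lemma}\label{gauss}
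Let $1<r\le2$ and $G(x)=\sum_{A\subset\{1,\dots,n\}}\xi_A(\kappa x)^A$, where the $\xi_A$ are independent centred Gaussian vectors in $\CC=\mathbb R^2$ with $\EE|\xi_A|^2\le1$. Let $b\ge1$, and let $K\subset\{x \in \CC^n:\|x\|_r\le b\}$ be compact and convex with $0\in K$. Then
\[
\EE\sup_K|G|\le C\,b\,n^{1/r'}\sup_{x\in K}(1+\|x\|_2)V(x).
\]
\end{lemma}

\begin{proof}
Consider the Hilbert space valued map $\Psi(x)=((\kappa x)^A)_A=\bigotimes_k(1,\kappa x_k)$. Differentiating the product and expanding the square,
\[
\|\Psi'(x)h\|_2^2\le V(x)^2\Big(\kappa^2\|h\|_2^2+\kappa^4\Big(\sum_k|x_kh_k|\Big)^2\Big).
\]
So $\EE|G(x)-G(\tilde x)|^2\le\Lambda^2\|x-\tilde x\|_2^2$ on $K$, with $\Lambda=C\sup_K(1+\|x\|_2)V(x)$. Use (G1) to compare each of $\pm\operatorname{Re}(G-G(0))$ and $\pm\operatorname{Im}(G-G(0))$ with $\Lambda\sum_k(g_k\operatorname{Re}x_k+g_{n+k}\operatorname{Im}x_k)$. The four suprema are nonnegative, and each has mean at most $2\Lambda b\,\EE\|(g_k)_{k\le n}\|_{r'}\le C\Lambda bn^{1/r'}$. Finally $\EE|G(0)|\le1$.
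\end{proof}

\section{Monomial convergence for functions of bounded type on a ball}

\begin{theorem}\label{thmA}
Let $1<r<\infty$. Then $\mon H_b(a\B)=\{z:\rho(z)<a\}$ for every $0<a\le\infty$, and
\begin{equation}\label{incl}
\{z:\rho(z)<1\}\subset\mon H_\infty(\B)\subset\{z\in\B:\rho(z)\le1\}.
\end{equation}
\end{theorem}

By \eqref{union} and the homogeneity of $\rho$, it suffices to prove the two inclusions in \eqref{incl}.

\subsection{The upper inclusion}

The test polynomials are supplied by the next lemma.

\begin{lemma}\label{test}
For each $\eps>0$ there is $C$ such that for all $n$ and $y\in[0,\infty)^n$ some polynomial $F$ satisfies $|F|\le W^{1+\eps}$ on $\CC^n$ and
\[
\log\Mm F(y)\ge(1/s-2\eps)(\kappa\|y\|_s)^s-\gamma\log n-C\|y\|_r^r-C.
\]
\end{lemma}

\begin{proof}
Let first $r\le2$. Lemma~\ref{gauss}, with standard real $\xi_A$ and the balls $\|x\|_r^r\le l$, gives
\[
\EE\sup_{\CC^n}\frac{|G|}{W^{1+\eps}}\le Cn^{\gamma}\sum_{l\ge1}l^2e^{l/r}e^{-(1+\eps)(l-1)/r}\le Cn^\gamma .
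\]
By (G3) there is a polynomial $F_r=\sum_A\pm(\kappa x)^A$ with $|F_r|\le Cn^\gamma W^{1+\eps}$. Its majorant is $\prod(1+\kappa y_k)$. It remains to normalise and to use
\begin{equation}\label{log}
\log(1+u)\ge(1-\eps)u-Cu^{r/s}\qquad(u\ge0),
\end{equation}
which holds because $r>s$.

For $r>2$ take $F(x)=F_2((y_k^{s-1}x_k)_k)$, so that $\Mm F(y)=\prod(1+y_k^s)$. Young's inequality gives $\frac12y_k^{2(s-1)}|x_k|^2\le|x_k|^r/r+(1-1/s)y_k^s$. Hence
\[
|F|\le Cn^{1/2}\exp\big((1+\eps)(1-1/s)\|y\|_s^s\big)W^{1+\eps}.
\]
Normalise and apply \eqref{log} again.
\end{proof}

\begin{proof}[Proof of the upper inclusion in Theorem~\ref{thmA}]
Let $z=z^*\in\B$ satisfy \eqref{cg}. We may assume $L(z)>0$. Fix $0<\lambda<L(z)$, $0<\eps<1/4$ and $N\in\mathbb N$. There are arbitrarily large $n$ with $\|(z_k)_{N<k\le n}\|_s\ge\lambda(\log n)^\gamma$. For such $n$ define $R$ by $(\kappa\lambda R)^r=\log n$. Then $y=(Rz_k)_{N<k\le n}$ satisfies $(\kappa\|y\|_s)^s\ge\log n$.

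Let $F$ be given by Lemma~\ref{test}, and let $p_k$ be the monomial given by Lemma~\ref{phi}(a) at the point $Rz_k$. The polynomial
\[
f(x)=p_1(Rx_1)\cdots p_N(Rx_N)\,F(Rx_{N+1},\dots,Rx_n)
\]
has $\|f\|_\infty\le e^{(1+\eps)R^r/r}$. Since $1/s-\gamma=1/r$, \eqref{cg} yields
\[
\frac{R^r}r\sum_{k\le N}z_k^r+\Big(\frac1r-2\eps\Big)(\kappa\lambda R)^r-C_\eps R^r\sum_{k>N}z_k^r\le(1+\eps)\frac{R^r}r+N+C .
\]
Divide by $R^r/r$ and let, in this order, $n\to\infty$, $N\to\infty$, $\eps\to0$ and $\lambda\to L(z)$. We obtain $\rho(z)\le1$.
\end{proof}

\subsection{The lower inclusion}

Here the main tool is an estimate for homogeneous polynomials.

\begin{proposition}\label{hom}
Let $z=z^*$ with $L(z)<\infty$, and let $\eps>0$. For all large $m$ and all $m$-homogeneous polynomials $P$,
\[
\Mm P(z)\le Ce^{(\eps-1/r)m}\|P\|_\infty\sum_{n\in\Dd}n^{\eps-\gamma}\,\Pi_n(m^{1/r}z).
\]
\end{proposition}

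We first derive the inclusion from it.

\begin{proof}[Proof of the lower inclusion in Theorem~\ref{thmA}]
Let $0\ne z=z^*$ and $\rho(z)<1$. Choose $\lambda$ and $0<\theta<1$ with $\|z\|_r^r+(\kappa\lambda)^r<1$ and $\lambda\theta^\gamma>L(z)$. Then $\sigma_n^s\le\lambda^s(\theta\log n)^{\gamma s}+C$ for all $n$, and by \eqref{young}
\[
(\kappa R\sigma_n)^s/s\le(\kappa\lambda R)^r/r+\gamma\theta\log n+CR^s.
\]
As $s<r$, \eqref{Pi} provides $\delta>0$ such that $\Pi_n(Rz)\le Ce^{(1/r-\delta)R^r}n^{\gamma-\delta}$ for all $n$ and large $R$. Proposition~\ref{hom} with $\eps=\delta/2$ gives $\Mm P(z)\le Ce^{-\delta m/2}\|P\|_\infty$ for large $m$. Multiplying $P$ by a fixed power of $x_1$ extends this to all $m$. The homogeneous parts of $f$ have norm at most $\|f\|_\infty$, so summing over $m$ gives \eqref{cg}.
\end{proof}

In the proof below, \eqref{grad} is a square function version of \cite[Lemma 3.5]{BDS}. For $r>2$ we separate the $p$ largest indices of each monomial, a device taken from \cite{BPS,BDFMS}. A dyadic splitting of the indices is also used in \cite{Wa}.

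\begin{proof}[Proof of Proposition~\ref{hom}]
Let $\|P\|_\infty=1$, $y=m^{1/r}z$ and $f=(e/m)^{m/r}P$, so that $\Mm P(z)=e^{-m/r}\Mm f(y)$. Fix an integer $p\geq1$, let $m>p$, and put $f_\beta=\partial^\beta f/\beta!$ for $|\beta|=p$. Apply Cauchy's estimate to $\zeta\mapsto f(x+\zeta h)$ on $|\zeta|=\|x\|_r/m$, and then \eqref{mono} with exponent $m-p$. For $\|h\|_r\le1$ this gives
\begin{equation}\label{taylor}
\Big|\sum_{|\beta|=p}f_\beta(x)h^\beta\Big|\le em^p(e/m)^{m/r}\|x\|_r^{m-p}\le e^{p+1}m^pW(x).
\end{equation}

Let $\Gamma_n$ be the set of $\beta$ of order $p$ supported in $\{k>n/2\}$. Given a monomial $x_{k_1}\cdots x_{k_m}$ with $k_1\le\dots\le k_m$, choose $n\in\Dd$ with $n/2<k_{m-p}\le n$. Its last $p$ indices form an element of $\Gamma_n$ and the others are at most $n$. Hence
\[
\Mm f(y)\le\sum_{n\in\Dd}\ \sum_{\beta\in\Gamma_n}y^\beta\,\Mm f_\beta(y_1,\dots,y_n,0,0,\dots).
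\]
By Lemma~\ref{tensor}, applied to the polynomial $\sum_{\Gamma_n}y^\beta\Mm f_\beta$, and the triangle inequality for $\Ss$, it suffices to show that
\begin{equation}\label{goal}
\sum_{\beta\in\Gamma_n}y^\beta\,\Ss f_\beta(x)\le Ce^{\eps m}n^{\eps-\gamma}W(x).
\end{equation}
Note that $z_k\le k^{-1/s}\sigma_k\le C_\delta k^{\delta-1/s}$ for every $\delta>0$.

If $r\le2$, take $p=1$. Then \eqref{taylor} says $\|\nabla f(x)\|_{r'}\le e^2mW(x)$. Integrating the $r'$-th power over the torus, and using $r'\ge2$, we get
\begin{equation}\label{grad}
\big\|(\Ss\partial_kf(x))_k\big\|_{r'}\le e^2mW(x).
\end{equation}
For small $\delta$ we have $\|(y_k)_{k>n/2}\|_r\le Cm^{1/r}n^{\delta-\gamma}$, and H\"older's inequality gives \eqref{goal}.

If $r>2$, take $p>\max\{1,1/\eps\}$, $q=2p/(p+1)$ and $v_k=k^{-1/r-\delta}$, where $2p\delta<\min\{\eps,1/2\}$. Since $v\in\ell_r$, \eqref{taylor} and the Bohnenblust--Hille inequality give $\|(v^\beta f_\beta(x))_\beta\|_q\le Cm^pW(x)$. Integrating the $q$-th power over the torus and using \eqref{hyper},
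\[
\big\|(v^\beta\Ss f_\beta(x))_\beta\big\|_q\le Cm^pe^{m/(2p)}W(x).
\]
Moreover $y_k/v_k\le Cm^{1/r}k^{2\delta-1/2}$ and $1/q'=1/2-1/(2p)$, so
\[
\big\|((y/v)^\beta)_{\beta\in\Gamma_n}\big\|_{q'}\le\big\|(y_k/v_k)_{k>n/2}\big\|_{q'}^p\le Cm^{p/r}n^{2p\delta-1/2}.
\]
H\"older's inequality again gives \eqref{goal}.
\end{proof}

\section{Monomial convergence for bounded holomorphic functions}

In this section $1<r<2$, so that $s=1$ and $\gamma=1/r'$.

\begin{theorem}\label{thmB}
For $1<r<2$,
\[
\mon H_\infty(\B)=\Big\{z\in\B:\ \sum_{j=1}^\infty\sum_{n=1}^\infty\frac{e^{-j^2/r}}{n^{1+1/r'}}\prod_{k=1}^n\phi\big(j^{2/r}z_k^*\big)<\infty\Big\}.
\]
\end{theorem}

Fix $z=z^*\in\B$ and put
\[
R_j=j^{2/r},\qquad N_j=\lceil j^{8/(2-r)}\rceil,\qquad T_j=e^{-j^2/r}\sum_{n\in\Dd}n^{-\gamma}\,\Pi_n(R_jz).
\]
Since $\Pi_n$ is nondecreasing in $n$, the sums $\sum_{n\ge1}n^{-1-\gamma}\Pi_n$ and $\sum_{n\in\Dd}n^{-\gamma}\Pi_n$ are comparable. So we must show that \eqref{cg} is equivalent to $\sum_jT_j<\infty$.

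Both conditions imply $L(z)<\infty$. For \eqref{cg} this is Theorem~\ref{thmA}. If $(T_j)$ is bounded, Lemma~\ref{phi}(b) and $\log(1+u)\ge u-u^r$ give $\kappa R_j\sigma_n\le Cj^2+\gamma\log n$ for $n\in\Dd$, and we take $j=\lceil\sqrt{\log n}\,\rceil$. \emph{We therefore assume $L(z)<\infty$ from now on.} Then every $T_j$ is finite, by \eqref{phieps}.

We record two estimates. Since $z_k\le k^{-1/r}$,
\begin{equation}\label{tail}
\sum_{k>N_j}(R_jz_k)^2\le R_j^2N_j^{-(2-r)/r}\le j^{-2}.
\end{equation}
By Lemma~\ref{phi}(b) it follows that, for large $j$, $y=R_jz$ and $n\ge N=N_j$,
\begin{equation}\label{compare}
\Pi_n(y)\asymp\Pi_N(y)\prod_{N<k\le n}(1+\kappa y_k)\asymp\Pi_N(y)\exp\Big(\kappa\sum_{N<k\le n}y_k\Big).
\end{equation}
Next, for fixed $\lambda>0$ and uniformly for $N_j\le n\le2^j$,
\begin{equation}\label{head}
\log\Pi_n(\lambda R_jz)=\big(\lambda^r\|z\|_r^r+o(1)\big)j^2/r\qquad(j\to\infty).
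\end{equation}
The upper bound follows from \eqref{Pi}, because $R_j\sigma_{2^j}=O(j^{1+1/r})$. The lower bound follows from Lemma~\ref{phi}(a), applied to a large fixed number of coordinates, and $\phi\ge1$. As $\|z\|_r<1$, we conclude that
\[
\Delta_j:=j^2e^{-j^2/r}\,\Pi_{2^j}(R_jz)\qquad\text{satisfies}\qquad\sum_j\Delta_j<\infty .
\]

\subsection{The upper inclusion}

We can now afford to lose only constant factors. We need test polynomials that recover $T_j$ and whose moduli can be added.

\begin{proposition}\label{family}
There are $j_0$ and polynomials $f_j$, $j\ge j_0$, with $f_j(0)=0$ and
\begin{itemize}
\item[(i)] $\sum_j|f_j(x)|\le C$ for $x\in\B$;
\item[(ii)] $T_j\le C\,\Mm f_j(z)+C\Delta_j$;
\item[(iii)] $\Mm f_j(R_lz/R_j)\le e^{(l^2-j^2)/r}\,T_l$ for every $l\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of the upper inclusion in Theorem~\ref{thmB}]
Assume \eqref{cg}. By (i) and (ii), $(T_j)$ is bounded. Apply \eqref{cg} to finite sums $\sum\pm f_j$ and average over the signs. This gives
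\[
\sum_\alpha\sup_j|c_\alpha(f_j)|\,z^\alpha\le C.
\]
For $l\ge1$ let $M_{j,l}$ be the contribution to $\Mm f_j(z)$ of the degrees $m$ with $l^2\le m<(l+1)^2$, and let $M_{j,l}=0$ for $l\le0$. These ranges are disjoint, so $\sum_jM_{j,j+k}\le C$ uniformly in $k\in\mathbb Z$.

In the range attached to $l$ we have $l\le m/l\le l+2$, and hence $2m\log(j/l)\le2l(j-l)+4|j-l|$. By (iii),
\[
M_{j,l}\le\max_m(j/l)^{2m/r}\,e^{(l^2-j^2)/r}\,T_l\le\omega(l-j)T_l,\qquad\omega(k):=e^{(4|k|-k^2)/r}.
\]
For $0<\eps<1$ the sum $\Sigma_\eps=\sum_{j\ge1}e^{-\eps j}T_j$ is finite. Insert (ii), and use the first bound on $M_{j,j+k}$ for $|k|\le k_0$ and the second for $|k|>k_0$:
\[
\Sigma_\eps\le C(1+k_0)+C\,\Sigma_\eps\sum_{|k|>k_0}e^{|k|}\omega(k).
\]
Here $C$ does not depend on $\eps$ or $k_0$. For a large $k_0$ the last term is at most $\Sigma_\eps/2$. Letting $\eps\to0$ we get $\sum T_j<\infty$.
\end{proof}

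The proof of Proposition~\ref{family} needs two lemmas. Put
\[
U=\sqrt{VW},\qquad\text{so that}\qquad \max\{V,\sqrt W\}\le U\le W.
\]
Like $V$ and $W$, this is a product of increasing functions of the $|x_k|$. Given $N$, we write $x'=(x_k)_{k\le N}$ and $x''=(x_k)_{k>N}$. The first lemma is a pointwise bound for a random polynomial. It rests on the fact that, for $r<2$, the small coordinates of a vector of $\ell_r$ have small Euclidean norm.

\begin{lemma}\label{local}
Let $d,N,n$ be positive integers with $n>N\ge d^{2/(2-r)}$. Let $H$ be a polynomial in $N$ variables, of degree at most $d$, with $\Ss H\le W$, and let $Q(x)=H(x')\prod_{N<k\le n}(1+\kappa x_k)$. The signs of the coefficients of $Q$ can be changed so that the resulting polynomial $F$ satisfies
\[
|F(x)|\le C\Big(n^\gamma\,\Ss H(x')\,U(x'')+e^{d/r}\sqrt{Nd\log n}\Big)
\]
on $\Omega=\{x\in\CC^n:\|x\|_r^r\le d+1\}$, where $C$ depends only on $r$.
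\end{lemma}

\begin{proof}
Let $G(x)=\sum_\alpha g_\alpha c_\alpha(Q)x^\alpha$. We begin with a crude bound. Let $b=(d+1)^{1/r}+1$ and $Z_0=\sup_{\|x\|_r\le b}|G(x)|$. The polynomial $H$ has at most $n^d$ terms, each bounded by $w(b)$ on this ball. Applying Lemma~\ref{gauss} to the factor that multiplies each of them, we get $\EE Z_0\le n^{Cd}$. By Cauchy's estimate, $G$ is $Z_0$-Lipschitz on $\Omega$ for the $\ell_r$-norm. Fix $\delta=n^{-C'd}$ with $2\delta n\,\EE Z_0\le1$.

To each $x\in\Omega$ we attach a triple $(E,u,l)$ and a vector $h$ as follows. Let $\eta=(d+1)^{-1/(2-r)}$ and
\[
E=\{1,\dots,N\}\cup\{k:|x_k|>\eta\},\qquad h=x\mathbf 1_{E^c}.
\]
Then $\#E\le N+(d+1)\eta^{-r}\le CN$ and $\|h\|_2^2\le\eta^{2-r}(d+1)=1$. Let $u$ be obtained from $x\mathbf 1_E$ by rounding real and imaginary parts towards zero to multiples of $\delta$. Let $l$ be the least positive integer with $l\ge\|h\|_r$. At most $n^{CNd}$ triples arise. Also $u+h\in\Omega$, and $|G(x)-G(u+h)|\le2\delta nZ_0$.

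For each triple put
\[
Z_{E,u,l}=\sup\{|G(u+v)|:\ v\text{ vanishes on }E,\ \|v\|_2\le1,\ \|v\|_r\le l\}.
\]
For such $v$ we have $V(v)\le e^{\kappa^2/2}$ and $G(u+v)=\sum_{A\subset E^c}\xi_A(\kappa v)^A$, where the $\xi_A$ are independent centred Gaussians with $\EE|\xi_A|^2=\Ss Q(u)^2$. Lemma~\ref{gauss} gives
\[
\EE Z_{E,u,l}\le C\,l\,n^\gamma\,\Ss Q(u).
\]
As a function of $(g_\alpha)$, $Z_{E,u,l}$ is Lipschitz with constant $\sup_v\Ss Q(u)V(v)\le Ce^{d/r}$. By (G2), the variable $Y=\max(Z_{E,u,l}-\EE Z_{E,u,l})_+$, with the maximum over all triples, has $\EE Y\le Ce^{d/r}\sqrt{Nd\log n}$.

For the triple attached to $x$ we have $l\le1+\|h\|_r\le CU(h)$ and $\Ss Q(u)\le\Ss H(x')U(u'')$, while $U(u'')U(h)\le U(x'')$. Consequently, for all $x\in\Omega$,
\[
|G(x)|\le Cn^\gamma\,\Ss H(x')U(x'')+Y+2\delta nZ_0 .
\]
So the supremum over $\Omega$ of $|G|$ divided by the bracket in the statement has mean at most $C$. This supremum is a norm, and (G3) provides the signs.
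\end{proof}

The second lemma says that $U(R_jx)$ can be close to $W(R_jx)$ for only a few $j$. The reason is that the relevant nonzero coordinates of $R_jx$ must then have modulus close to $t_0$.

\begin{lemma}\label{disjoint}
Let $\tau>0$, $x\in\B$ and $x^{(j)}=(x_k)_{k>N_j}$. Then
\[
\sum_{j:\ \|x^{(j)}\|_r^r\ge\tau}\frac{U(R_jx^{(j)})}{W(R_jx^{(j)})}\le C_{r,\tau}.
\]
\end{lemma}

\begin{proof}
The function $D(t)=t^r/r-\frac12\log(1+\kappa^2t^2)$ is nonnegative and vanishes at $0$ and $t_0$. Moreover
\[
D'(t)=\frac{t}{1+\kappa^2t^2}\big(t^{r-2}+\kappa^2t^r-\kappa^2\big).
\]
The bracket is strictly convex in $\log t$. It vanishes at $t_0$ and, by Rolle's theorem, at a point of $(0,t_0)$. So these zeros are simple and there are no others. It follows that $t_0$ is the only positive zero of $D$ and that $D''(t_0)>0$. Since $D(t)/t^r\to1/r$ at $0$ and at $\infty$, we obtain
\[
D(t)\ge2c\,t^r\min\big\{1,((t_0/t)^{r/2}-1)^2\big\}\qquad(t>0).
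\]
For $x_k\ne0$ put $b_k=(t_0/|x_k|)^{r/2}$. Then $D(R_j|x_k|)\ge2c|x_k|^r\min\{j^2,(j-b_k)^2\}$. If $\|x^{(j)}\|_r^r\ge\tau$, Jensen's inequality with the weights $|x_k|^r/\|x^{(j)}\|_r^r$, $k>N_j$, gives
\[
\frac{U(R_jx^{(j)})}{W(R_jx^{(j)})}=\exp\Big(-\frac12\sum_{k>N_j}D(R_j|x_k|)\Big)\le\frac1\tau\sum_{k:\,x_k\neq0}|x_k|^r\big(e^{-c\tau j^2}+e^{-c\tau(j-b_k)^2}\big).
\]
Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
Fix $\theta$ with $\|z\|_r^r<\theta<1$, and define $\tau>0$ by $1-2\tau=\theta\log(e/\theta)$. Let $j$ be large and write $d=j^2$, $R=R_j$, $N=N_j$, $y=Rz$.

\emph{Step 1: the first $N$ variables.} A product of almost extremal polynomials in one variable gives $H_0$ with $\Ss H_0\le W$ and $\Mm H_0(y')\ge\frac12\Pi_N(y)$. For $\lambda>1$, its terms of degree greater than $\theta d$ contribute at most $\lambda^{-\theta d}\Pi_N(\lambda y)$. Fix $\lambda$ so close to $1$ that $(\lambda^r-1)\|z\|_r^r<\theta\log\lambda^r$. By \eqref{head} this contribution is then $o(\Pi_N(y))$. Deleting those terms leaves a polynomial $H$ of degree at most $\theta d$ with $\Ss H\le W$ and $\Mm H(y')\ge\frac14\Pi_N(y)$. The bound on the degree gives
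\begin{equation}\label{Hsmall}
\Ss H(x')\le\theta^{-\theta d/r}\,\Ss H(\theta^{1/r}x')\le e^{(1-2\tau)d/r}\qquad\text{if }\|x'\|_r^r\le d.
\end{equation}

\emph{Step 2: definition of $f_j$.} Let $n_0=2^j>N$. Given $n_{i-1}$, let $n_i$ be the least element of $\Dd$, if there is one, such that the block $I_i=(n_{i-1},n_i]$ has mass $\mu_i=\sum_{k\in I_i}y_k\ge1$. If $n\in\Dd$ and $n_i$ is the last of these numbers not exceeding $n$, then $\Pi_n(y)\le C\Pi_{n_i}(y)$ by \eqref{compare}. Summing geometric series,
\begin{equation}\label{blocks}
T_j\le C\Delta_j+Ce^{-d/r}\sum_{i\ge1}n_i^{-\gamma}\,\Pi_{n_i}(y).
\end{equation}
The last sum is finite, so after doubling $C$ we may keep only finitely many of its terms. For those $i$, let $F_i$ be given by Lemma~\ref{local} with $n=n_i$. Let $\tilde F_i$ be $F_i$ without its terms of degree $0$ or $1$ in the variables of $I_i$. Define
\[
f_j(x)=e^{-d/r}\sum_in_i^{-\gamma}\tilde F_i(Rx).
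\]

\emph{Step 3: the majorant.} Since $\Ss F_i\le W$, Lemma~\ref{tensor} gives $\Mm\tilde F_i(R_lz)\le\Pi_{n_i}(R_lz)$. This proves (iii). By \eqref{tail}, $y_k\le1/2$ on $I_i$, so $\prod_{k\in I_i}(1+\kappa y_k)\ge1+\kappa\mu_i+\kappa^2\mu_i^2/4$. With \eqref{compare} this yields
\[
\Mm\tilde F_i(y)=\Big(1-\frac{1+\kappa\mu_i}{\prod_{k\in I_i}(1+\kappa y_k)}\Big)\Mm F_i(y)\ge c\,\Pi_{n_i}(y).
\]
The largest index of each monomial of $\tilde F_i$ lies in $I_i$, so different $\tilde F_i$ share no monomial. Thus \eqref{blocks} gives (ii).

\emph{Step 4: the modulus.} Let $\|x\|_r^r\le d$, $b_i=\|x\mathbf 1_{I_i}\|_r$ and $U_i=U(x_{N+1},\dots,x_{n_i})$. The two deleted parts of $F_i$ are Fourier coefficients for the simultaneous rotation of the variables of $I_i$. Hence $\tilde F_i$ obeys the bound of Lemma~\ref{local} with $3C$ in place of $C$.

If $0<b_i<1$, multiply the coordinates in $I_i$ by $\zeta/b_i$, where $|\zeta|\le1$. The point stays in $\Omega$, the factor $U_i$ is multiplied by at most $e$, and $\tilde F_i$ has a double zero at $\zeta=0$. So the Schwarz lemma gains a factor $b_i^2$. (If $b_i=0$, then $\tilde F_i(x)=0$.) Also $\sqrt{Nd\log n_i}\le Cn_i^{\gamma/2}$, because $n_i\ge2^j$. In all cases, therefore,
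\[
n_i^{-\gamma}|\tilde F_i(x)|\le C\min\{1,b_i^2\}\,\Ss H(x')\,U_i+Ce^{d/r}n_i^{-\gamma/2}.
\]
From $U_i\ge e^{b_i^r/(2r)}U_{i-1}$ and $r<2$ we get $\min\{1,b_i^2\}U_i\le C(U_i-U_{i-1})$. So the sum of the first terms telescopes, and after rescaling
\[
|f_j(x)|\le Ce^{-d/r}\,\Ss H(Rx')\,U(Rx'')+C2^{-\gamma j/2}\qquad(x\in\B).
\]
If $\|x''\|_r^r<\tau$, the first term is at most $Ce^{-\tau j^2/r}$, by \eqref{Hsmall} and $U\le W$. Otherwise we use $\Ss H(Rx')\le W(Rx')\le e^{d/r}/W(Rx'')$ to bound it by $CU(Rx'')/W(Rx'')$. Lemma~\ref{disjoint} now gives (i).
\end{proof}

\subsection{The lower inclusion}

The next estimate matches the construction above.

\begin{proposition}\label{sharp}
For large $j$, every polynomial $F$ of degree at most $2j^2$ with $|F|\le W$ satisfies $e^{-j^2/r}\Mm F(R_jz)\le C(T_j+\Delta_j)$.
\end{proposition}

\begin{proof}[Proof of the lower inclusion in Theorem~\ref{thmB}]
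Assume $\sum T_j<\infty$. Let $f$ be a polynomial with $\|f\|_\infty\le1$ and homogeneous parts $P_m$. For $j\ge2$ put
\[
f_j=\sum_m\Big(1-\frac{|m-j^2|}{2j}\Big)_+P_m.
\]
This is an average of rotations of $f$ against a modulated Fej\'er kernel, so $\|f_j\|_\infty\le1$. Its degrees lie between $j^2-2j$ and $j^2+2j\le2j^2$. By the maximum principle on complex lines, $|f_j(x)|\le\max_\pm\|x\|_r^{j^2\pm2j}$. Writing $\|x\|_r^r=v^2$ and using $\log v\le v-1$,
\begin{align*}
r\log|f_j(x)|&\le2j^2(v-1)+4j|v-1|\\
&=j^2(v^2-1)-j^2(v-1)^2+4j|v-1|\le j^2(v^2-1)+4 .
\end{align*}
Thus $F(x)=e^{(j^2-4)/r}f_j(x/R_j)$ satisfies $|F|\le W$, and Proposition~\ref{sharp} gives $\Mm f_j(z)\le C(T_j+\Delta_j)$ for $j\ge j_0$.

Every $m\ge j_0^2$ satisfies $|m-j^2|\le j$ for some $j\ge j_0$, and then $P_m$ has weight at least $1/2$ in $f_j$. So $\sum_{m\ge j_0^2}\Mm P_m(z)\le C\sum_j(T_j+\Delta_j)$. The finitely many remaining degrees contribute at most $C$, since by Theorem~\ref{thmA} a positive multiple of $z$ satisfies \eqref{cg}. This proves \eqref{cg} for $z$.
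\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Write $d=j^2$, $N=N_j$ and $y=R_jz$. Let $F$ depend on $x_1,\dots,x_M$, where $M>N$. We replace $y_k$ by $0$ for $k>M$. This does not increase any $\Pi_n(y)$ and preserves \eqref{tail} and \eqref{compare}. The plan is to bound the gradient of $\Mm F$ and integrate it along a suitable path.

Let $x\ge0$ satisfy $x_k\in\{0,t_0\}$ for $k>N$. If $h$ is supported where $x$ vanishes and $\|h\|_r\le1$, then $|F(\zeta x+h)|\le eW(x)$ for $\zeta\in\TT^M$. Cauchy's estimate and integration over $\zeta$ give, as in \eqref{grad},
\[
\Big(\sum_{k:\,x_k=0}\Ss\partial_kF(x)^{r'}\Big)^{1/r'}\le eW(x).
\]
For the other coordinates we use
\[
\sum_kx_k^2\,\Ss\partial_kF(x)^2=\sum_\alpha\Big(\sum_k\alpha_k^2\Big)|c_\alpha(F)|^2x^{2\alpha}\le4d^2W(x)^2.
\]
By H\"older's inequality, the polynomial $Q_\nu=\sum_{k=N+1}^{N+\nu}\Mm\partial_kF$ satisfies, at all such $x$,
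\begin{equation}\label{Qnu}
\Ss Q_\nu(x)\le C\nu a_\nu W(x),\qquad\text{where }a_\nu=\nu^{-\gamma}+d\nu^{-1/2}.
\end{equation}

For $t\ge0$ let $y(t)$ have coordinates $y_k$ for $k\le N$ and $(y_k-t)_+$ for $k>N$. Put
\[
\Theta(t)=\Pi_N(y)\exp\Big(\kappa\sum_{k>N}(y_k-t)_+\Big).
\]
Apply Lemma~\ref{tensor} to \eqref{Qnu}, with $J_k=[0,\infty)$ for $k\le N$ and $J_k=\{0,t_0\}$ for $k>N$. By Lemma~\ref{phi}(b) and \eqref{tail} we obtain, for $y_{N+\nu+1}<t<y_{N+\nu}$,
\[
-\frac{d}{dt}\Mm F(y(t))=Q_\nu(y(t))\le C\nu a_\nu\Theta(t)=-\frac C\kappa\,a_\nu\Theta'(t).
\]
At $t=y_{N+1}$, Lemma~\ref{tensor} gives $\Mm F(y(t))\le\Pi_N(y)$. The numbers $\Theta_\nu=\Theta(y_{N+\nu+1})$ are eventually constant, and $\Theta_\nu\le C\Pi_{N+\nu}(y)$ by \eqref{compare}. Integrating in $t$ and summing by parts,
\begin{align*}
\Mm F(y)&\le\Pi_N(y)+C\sum_{\nu\ge1}a_\nu(\Theta_\nu-\Theta_{\nu-1})\\
&\le\Pi_N(y)+C\sum_{\nu\ge1}(a_\nu-a_{\nu+1})\Pi_{N+\nu}(y).
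\end{align*}
The first term and those with $\nu\le N$ add up to at most $Cd\,\Pi_{2N}(y)\le Ce^{d/r}\Delta_j$. For $\nu>N$ the choice of $N_j$ gives $d\le\nu^{1/r-1/2}$, whence $a_\nu-a_{\nu+1}\le a_\nu/\nu\le C(N+\nu)^{-1-\gamma}$. These terms add up to at most $Ce^{d/r}T_j$.
\end{proof}

\section{Some consequences}\label{cons}

\subsection{A second threshold}

Theorem~\ref{thmB} separates sequences that have the same norm and the same value of $L$.

\begin{corollary}
Let $1<r<2$. Suppose that $\rho(z)=1$, $z_k^*=O(1/k)$ and, for some $\lambda>0$ and $b\in\mathbb R$,
\[
\sum_{k\le n}z_k^*=\lambda(\log n)^{1/r'}+(b+o(1))(\log\log n)^{1/r'}.
\]
Then $z\in\mon H_\infty(\B)$ if $b<\lambda r^{-1/r'}$, and $z\notin\mon H_\infty(\B)$ if $b>\lambda r^{-1/r'}$.
\end{corollary}

Such sequences exist for every $b$ and every $0<\lambda<1/\kappa$. Take the increments of $\lambda(\log k)^{1/r'}+b(\log\log k)^{1/r'}$ from a large index on, and add one coordinate to make $\rho=1$. In particular, both inclusions in \eqref{incl} are strict for $r<2$.

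\begin{proof}
Let $z=z^*$ and $R=R_j$, and note that $\|z\|_r^r=1-(\kappa\lambda)^r<1$. By Lemma~\ref{phi}, $\log\phi(Rz_k)$ equals $(Rz_k)^r/r+O(1+\log(R/k))$ for $k\le R$, and $\kappa Rz_k+O(R^2/k^2)$ for $k>R$. Also $\sum_{k>R}(Rz_k)^r=O(R)$. So, for $n\ge R$,
\[
\log\Pi_n(Rz)=R^r\|z\|_r^r/r+\kappa R(\sigma_n-\sigma_{\lfloor R\rfloor})+O(R).
\]
As $R\to\infty$, the logarithm of the term of index $n$ in $T_j$ is therefore
\begin{multline*}
\big[\kappa\lambda R(\log n)^\gamma-(\kappa\lambda R)^r/r-\gamma\log n\big]\\
+\kappa R\big[(b+o(1))(\log\log n)^\gamma-(\lambda+o(1))(\log R)^\gamma\big].
\end{multline*}
The first bracket is at most $0$ by \eqref{young}. For $n\in\Dd$ with $\log n=(\kappa\lambda R)^r+O(1)$ it is $O(1)$, and the second bracket is $(br^\gamma-\lambda+o(1))(\log R)^\gamma$. Hence $T_j\to\infty$ if $br^\gamma>\lambda$.

Let $br^\gamma<\lambda$ and let $j$ be large. The $O(R^r\log R)$ terms with $n\ge R$ and $\log n\le R^r\log R$ are each at most $e^{-R}$. For larger $n$ we have $R\sigma_n=o(\log n)$, so the term is at most $n^{-\gamma/2}$. The terms with $n<R$ add up to $O(\Delta_j)$. Thus $\sum T_j<\infty$.
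\end{proof}

\subsection{Changing finitely many coordinates}

On the polydisc, monomial convergence for bounded functions is unaffected by changing finitely many coordinates within the unit disc. The analogous question for $\ell_r$, mentioned as open in \cite[Section 5]{GMMS}, has a negative answer.

\begin{corollary}
For every $1<r<\infty$ there are $z\in\mon H_\infty(\B)$ and $u\in\B\setminus\mon H_\infty(\B)$ that differ only in the first coordinate.
\end{corollary}

\begin{proof}
The sequence given by $v_k^s=(\log(k+1))^{\gamma s}-(\log k)^{\gamma s}$ is decreasing, lies in $\ell_r$, and has $L(v)=1$. Rescale it so that $\rho(v)<1$, and choose $t>0$ with $1-\rho(v)^r<t^r<1-\|v\|_r^r$. One coordinate does not affect $L$. So $z=(0,v)$ has $\rho(z)<1$, while $u=(t,v)\in\B$ has $\rho(u)>1$. Apply Theorem~\ref{thmA}.
\end{proof}

\subsection{The Bohr radius}

Recall that $K(B_{\ell_r^n})$ is the largest $a$ such that $\Mm f(|z|)\le\|f\|_\infty$ for all polynomials $f$ in $n$ variables and all $z\in\CC^n$ with $\|z\|_r\le a$.

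\begin{theorem}
For $1<r<\infty$ we have $\displaystyle\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{\gamma}K(B_{\ell_r^n})=\frac1{\kappa_r}$.
\end{theorem}

\begin{proof}
Put $a=\lambda\kappa^{-1}(\log n/n)^\gamma$. Suppose first that $\lambda>1$. Let $z=an^{-1/r}(1,\dots,1)$ and $R^r=\log n$. Then $y=Rz$ has $(\kappa\|y\|_s)^s=\lambda^s\log n$ and $\|y\|_r\to0$. With $F$ from Lemma~\ref{test} and $f(x)=F(Rx)$,
\[
\log\frac{\Mm f(z)}{\|f\|_\infty}\ge\Big(\Big(\frac1s-2\eps\Big)\lambda^s-\gamma-\frac{1+\eps}r\Big)\log n-C.
\]
For small $\eps$ this tends to infinity, so $K(B_{\ell_r^n})\le a$ for large $n$.

Now let $\lambda<1$. If $r>2$, the bound $K(B_{\ell_r^n})\ge a$ for large $n$ is known: the ball is a union of polydiscs, and the Bohr radius of the polydisc is $(1+o(1))\sqrt{\log n/n}$ by \cite{BPS}. Let $r\le2$, $z\ge0$ and $\|z\|_r\le a$, so that $\kappa\|z\|_1\le\lambda(\log n)^\gamma$. Let $P$ be $m$-homogeneous with $\|P\|_\infty=1$. If $m=1$, then $\Mm P(z)\le a$. If $m\ge2$, define $f$ and $y$ as in the proof of Proposition~\ref{hom}. Euler's identity, \eqref{grad} and Lemma~\ref{tensor} give
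\[
m\,\Mm f(y)=\sum_ky_k\,\Mm\partial_kf(y)\le e^2m\|y\|_r\,\Pi_n(y).
\]
Choose $\eps$ with $\mu=(1+\eps)\lambda<1$. By \eqref{phieps} and \eqref{young},
\[
\log\Pi_n(y)\le(1+\eps)\kappa\|y\|_1+C\|y\|_r^r\le\mu(m/r+\gamma\log n)+Cma^r,
\]
with $C$ independent of $z$. Hence
\[
\Mm P(z)\le e^2\,a\,n^{\mu\gamma}\,m^{1/r}\exp\big(-m((1-\mu)/r-Ca^r)\big).
\]
Since $an^{\mu\gamma}\to0$, the sum of these bounds over $m\ge1$ is at most $1/2$ for large $n$. If $\|Q\|_\infty\le1$, Wiener's inequality on complex lines bounds each nonconstant homogeneous part of $Q$ by $1-|Q(0)|^2$. Therefore $\Mm Q(z)\le|Q(0)|+\frac12(1-|Q(0)|^2)\le1$, and $K(B_{\ell_r^n})\ge a$.
\end{proof}

\end{document}
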